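\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dirE}{\vec{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\rmin}{\rho_{\min}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\outdeg}{outdeg}
\DeclareMathOperator{\indeg}{indeg}

\title{The gap between growth and entropy\\ in universal covering trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\rho$ be the growth rate of the universal cover of a graph, and let $\log\Lambda$ be the entropy rate of its non-backtracking random walk. Eisner and Hoory showed that $\rho=\Lambda$ exactly when a certain equation holds on every suspended path. We bound $\log(\rho/\Lambda)$ from both sides in terms of the errors in these equations. The constant in the lower bound is absolute, and is optimal up to a factor of $7/6$. We then show that the infimum of $\rho$ over graphs with a given degree distribution can be computed to any precision by linear programming, and determine when it equals $\Lambda$. For all other distributions, the Moore bound of Alon, Hoory and Linial improves by an exponential factor. Finally, we prove the conjecture of Eisner and Hoory on $K_4$ minus an edge in a stronger form: this graph minimizes $\rho$ among all graphs of average degree at least $5/2$.
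\end{abstract}

\section{Introduction}

\subsection{The Two Parameters}
A finite graph $G=(V,E)$ is \emph{NB-irreducible} if it is connected, all its degrees are at least two, and it is not a cycle. We compare two numbers attached to such a graph:
\begin{itemize}
\item $\rho(G)$, the exponential growth rate of balls in its universal covering tree;
\item $\Lambda(G)=\prod_{v}(\deg(v)-1)^{\deg(v)/2|E|}$, whose logarithm is the entropy per step of the non-backtracking random walk (NBRW).
\end{itemize}
One always has $\rho\ge\Lambda$ \cite{AHL,EH}. Our subject is the size of the gap, both for a single graph and for the best graph with a given degree distribution.

\subsection{Motivation and Earlier Work}
Alon, Hoory and Linial \cite{AHL} proved that a graph of girth $g$ has $\Omega(\Lambda^{g/2})$ vertices. For lifts of a fixed base graph, Hoory \cite{H} replaced $\Lambda$ by $\rho$. To obtain such an improvement from the degree distribution alone, one needs a lower bound on $\rho/\Lambda$ that does not deteriorate as the graph grows.

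The closest work to ours is that of Eisner and Hoory \cite{EH}. Call a vertex of degree at least three a \emph{branch vertex}. A \emph{suspended path} runs from a branch vertex $u$ to a branch vertex $v$ through vertices of degree two. Its \emph{defect} is
\[
\delta(P)=\tfrac12\log\bigl[(\deg(u)-1)(\deg(v)-1)\bigr]-|P|\log\Lambda .
\]
The main theorem of \cite{EH} says that $\rho=\Lambda$ if and only if all defects vanish, and gives an equivalent condition on cycles. Questions 1--6 of that paper ask for a quantitative version, for the least $\rho$ allowed by a degree distribution, and for related statements on girth and variance.

The criterion on paths also follows from a theorem of Lim \cite{Lim}, who found the unique edge lengths that minimize the volume entropy of a metric graph. The regular case is due independently to Kapovich and Nagnibeda \cite{KN}, and Karam and Sabourau \cite{KS} recently proved comparisons with regular trees at every radius. These results optimize over real edge lengths, whereas the gap we study comes from the lengths being prescribed integers. For the ordinary adjacency matrix, the least spectral radius with a given average degree is studied by Ben-Shimon, Eisner and Hoory \cite{BEH}.

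\subsection{Our Results}
Our main result is that every NB-irreducible graph satisfies
\[
\frac{1}{7|\dirE|}\sum_{P}\frac{\delta(P)^2}{1+|\delta(P)|}\ \le\ \log\frac{\rho}{\Lambda}\ \le\ \max_P\frac{\delta(P)}{|P|},
\]
where $P$ ranges over the directed suspended paths and $|\dirE|=2|E|$. The substance is in the lower bound, which assumes nothing about the order, the degrees or the expansion of the graph. The number $7$ cannot be replaced by any number below $6$. For bounded degrees we deduce that the defects are small on average if and only if deleting a small fraction of the edges brings $\rho$ down to $\Lambda+o(1)$. This answers Question~1 of \cite{EH}.

The second group of results concerns $\rmin(D)$, the infimum of $\rho$ over graphs with degree distribution $D$.
\begin{itemize}
\item We give a variational formula for $\rmin(D)$, and an explicit linear program that determines it to any prescribed precision. This answers Question~2 for every $D$, although not in closed form.
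\item We prove that $\rmin(D)=\Lambda$ if and only if $\log_\Lambda(d-1)$ has a symmetric distribution modulo $2$, where $d$ is the degree of an end of a random edge. In every other case the base of the exponent in \cite{AHL} can be increased.
\item We find $\rmin$, and all the minimizers, for infinitely many distributions with $\rmin>\Lambda$. One case is the conjecture in Question~3. It implies that graphs of average degree at least $5/2$ and girth $g$ have $\Omega(1.5213^{g/2})$ vertices, and settles Question~4.
\end{itemize}
Lastly, the same defects give an explicit lower bound on the variance of the number of random bits used by the NBRW. This answers Question~5, and Question~6 for the distributions just mentioned.

Section~\ref{sec:prelim} describes $\rho$ by edge labelings, which are our main tool. Section~\ref{sec:main} contains the main theorem, Section~\ref{sec:dist} treats degree distributions, and Section~\ref{sec:var} treats the variance. Some remaining problems are listed at the end.

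\section{Preliminaries}\label{sec:prelim}

\subsection{Walks, Suspended Paths and Defects}
Logarithms are natural. Graphs are finite and may have parallel edges and loops, a loop adding two to the degree. Each edge has two orientations $e,\bar e\in\dirE$. When we cut and rejoin edges, we view $e$ as a half-edge attached to its tail. Let $q_e$ be the degree of the tail of $e$ minus one, and let $\outdeg(e)=q_{\bar e}$.

Write $e\to f$ if $f$ leaves the head of $e$ and $f\ne\bar e$, and let $B$ be the $0$-$1$ matrix of this relation. The NBRW has transition matrix $\Pi_{e,f}=B_{e,f}/\outdeg(e)$, and it preserves the uniform distribution on $\dirE$. For any graph, $\rho$ denotes the spectral radius of $B$. If the graph is NB-irreducible, then $B$ is irreducible and $\rho>1$ is the growth rate of the universal cover \cite{EH,H}. We put
\[
\lambda=\log\Lambda,\qquad \gamma=\log(\rho/\Lambda).
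\]

Let $\cS$ be the set of directed suspended paths of an NB-irreducible graph. The two ends of such a path may coincide. For $P\in\cS$, let $|P|$ be its number of edges, $e_P$ its first edge and $\bar P$ its reversal. Put $\indeg(P)=q_{e_P}$ and $\outdeg(P)=\indeg(\bar P)$. The paths in $\cS$ partition $\dirE$, and $P\mapsto e_P$ is a bijection onto the edges leaving branch vertices. Hence
\begin{equation}\label{eq:sumzero}
\sum_{P\in\cS}|P|=|\dirE|,\qquad \sum_{P\in\cS}\delta(P)=0 .
\end{equation}
If a function $\sigma:\dirE\to\R$ sums to zero over the two edges leaving each vertex of degree two, then
\begin{equation}\label{eq:telescope}
\sigma(e_P)+\sigma(e_{\bar P})=\sum_{e\in P}\bigl(\sigma(e)+\sigma(\bar e)\bigr).
\end{equation}

For a non-backtracking cycle $C=(e_0\to\dots\to e_{k-1}\to e_0)$, with repeated edges allowed, put $|C|=k$ and $\delta(C)=\sum_j(\log\outdeg(e_j)-\lambda)$. Such a cycle is a concatenation of suspended paths, and $\delta(C)$ is the sum of their defects.

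\subsection{Labelings and their Connection to $\rho$}
The following notion is a non-backtracking counterpart of the normal labelings that Lu and Man \cite{LM} introduced for the adjacency spectral radius.

\begin{definition}
Let $x>1$. A vector $(s_1,\dots,s_d)\in\R^d$ is \emph{$x$-admissible} if
\[
\sum_{i=1}^d\frac{1}{1+x\ee^{s_i}}\le1 .
\]
An \emph{$x$-labeling} of a graph, connected or not, is a function $s:\dirE\to\R$ such that the labels leaving each vertex form an $x$-admissible vector, and $s(e)+s(\bar e)\le0$ for all $e$. It is \emph{tight} if all these inequalities are equalities.
\end{definition}

\begin{lemma}\label{lem:label}
An NB-irreducible graph has a tight $\rho$-labeling, and it has no $x$-labeling with $x<\rho$.
\end{lemma}

\begin{proof}
Let $y>0$ satisfy $By=\rho y$. Write $f\sim e$ if $f$ and $e$ are distinct and have the same tail, so that $\sum_{f\sim e}y_f=\rho y_{\bar e}$. Put $s^*(e)=\log(y_{\bar e}/y_e)$. Then
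\[
p^*_e:=\frac1{1+\rho\ee^{s^*(e)}}=\frac{y_e}{y_e+\sum_{f\sim e}y_f},
\]
so $s^*$ is a tight $\rho$-labeling.

Now let $s$ be an $x$-labeling and put $p_e=1/(1+x\ee^{s(e)})$. Since $1-p_e\ge\sum_{f\sim e}p_f$, concavity of the logarithm gives
\[
\log\frac{1-p_e}{1-p_e^*}\ \ge\ \log\sum_{f\sim e}\frac{y_f}{\rho y_{\bar e}}\cdot\frac{p_f}{p^*_f}\ \ge\ \sum_{f\sim e}\frac{y_f}{\rho y_{\bar e}}\log\frac{p_f}{p^*_f}.
\]
Multiply by $w_e=y_ey_{\bar e}$ and sum over $e$. The right side becomes $\sum_fw_f\log(p_f/p_f^*)$, and therefore
\[
\sum_e w_e\bigl(\log x+s(e)-\log\rho-s^*(e)\bigr)\ge0 .
\]
As $w_e=w_{\bar e}$, we have $\sum w_es(e)\le0=\sum w_es^*(e)$. Thus $x\ge\rho$.
\end{proof}

\section{The Main Theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Every NB-irreducible graph satisfies
\[
\frac{1}{7|\dirE|}\sum_{P\in\cS}\frac{\delta(P)^2}{1+|\delta(P)|}\ \le\ \log\frac\rho\Lambda\ \le\ \max_C\frac{\delta(C)}{|C|}\ \le\ \max_{P\in\cS}\frac{\delta(P)}{|P|},
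\]
where $C$ ranges over the non-backtracking cycles.
\end{theorem}

This contains the main theorem of \cite{EH}. If $\rho=\Lambda$, the first inequality makes all path defects vanish, and with them all cycle defects. If all cycle defects vanish, the second inequality gives $\rho=\Lambda$.

The upper bounds are proved in Subsection~\ref{sub:upper} and the lower bound in Subsection~\ref{sub:lower}. Subsection~\ref{sub:approx} turns them into an equivalence.

\subsection{Upper bound: small defects give a small gap}\label{sub:upper}
This direction adapts the sufficiency argument of \cite{EH}. For later use we state it for subgraphs.

\begin{lemma}\label{lem:upper}
Let $G'$ be a subgraph of an NB-irreducible graph $G$. Suppose that $\delta(C)\le m|C|$ for all non-backtracking cycles $C$ of $G'$, with defects computed in $G$. Then $\rho(G')\le\ee^m\Lambda(G)$.
\end{lemma}

\begin{proof}
By repeatedly removing the part between two occurrences of a directed edge, we split any walk $e_0\to\dots\to e_\ell$ of $G'$ into cycles and at most $|\dirE|$ further edges. Hence $\prod_{i<\ell}\outdeg(e_i)\le c\,(\ee^m\Lambda)^\ell$, where $c$ does not depend on the walk. The reciprocal of this product is the probability that the NBRW on $G$, started at $e_0$, follows the walk. So $G'$ has at most $c\,(\ee^m\Lambda)^\ell$ such walks from each $e_0$, and the lemma follows.
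\end{proof}

The same splitting shows that the maximum over $C$ in Theorem~\ref{thm:main} is attained.

\subsection{Lower bound: a small gap gives small defects}\label{sub:lower}
Lim \cite{Lim} applies the inequality of arithmetic and geometric means to the Perron vector at each vertex. We need a remainder term for that step which is uniform in the degree. Let
\[
\varphi(t)=\frac{t^2}{6(1+|t|)},\qquad\text{so that}\qquad \varphi'(t)=\frac16\Bigl(1-\frac1{(1+t)^2}\Bigr)\ \text{ for } t\ge0 .
\]
This function is even, convex and $\frac16$-Lipschitz.

\begin{lemma}\label{lem:local}
Let $d=q+1\ge3$. If the numbers $p_i=1/(1+q\ee^{\sigma_i})$, $i=1,\dots,d$, sum to one, then $\sum_i\sigma_i\ge\sum_i\varphi(\sigma_i)$.
\end{lemma}

\begin{proof}
\emph{Case 1: all $p_i\le1/2$}, that is, all $\sigma_i\ge-\log q$. Put
\[
T(t)=\frac{d^2}{q}\Bigl(\frac1d-\frac1{1+q\ee^t}\Bigr)=\frac{2\tanh(t/2)}{1+(1-2/d)\tanh(t/2)} .
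\]
Then $\sum_iT(\sigma_i)=0$, so it suffices to show that $T(t)\le t-\varphi(t)$ for $t\ge-\log q$. For $t\ge0$, the bounds $\tanh(t/2)\le t/2$ and $1-2/d\ge1/3$ give
\[
T(t)\le\frac{t}{1+t/6}=t-\frac{t^2}{6+t}\le t-\varphi(t).
\]
As $T(0)=0$, for negative $t$ it is enough to check that $T'(-u)\ge1+\varphi'(u)$ when $0\le u\le\log q$. With $z=\ee^u\ge1+u$ we have
\[
T'(-u)=\frac{z(q+1)^2}{(z+q)^2},\qquad \varphi'(u)\le\frac{z^2-1}{6z^2}.
\]
The first expression is non-decreasing in $q$, and $q\ge\max(2,z)$. The check is completed by the identities
\begin{align*}
\frac{9z}{(z+2)^2}-1-\frac{z^2-1}{6z^2}&=\frac{(z-1)^2(2-z)(7z+2)}{6z^2(z+2)^2}\ge0&&(1\le z\le2),\\
\frac{(z+1)^2}{4z}-1-\frac{z^2-1}{6z^2}&=\frac{(z-1)(z-2)(3z+1)}{12z^2}\ge0&&(z\ge2).
\end{align*}

\emph{Case 2: $p_1>1/2$}, after reordering. Write $p_1=1/(1+a)$ and $p_j=ar_j/(1+a)$ for $j\ge2$, where $a=\ee^{-u}<1$ and $\sum_{j\ge2}r_j=1$. Keep the $r_j$ fixed and regard $\Phi=\sum_i(\sigma_i-\varphi(\sigma_i))$ as a function of $u\ge0$. Case~1 gives $\Phi(0)\ge0$, so it suffices to show that $\Phi'\ge0$. We have
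\[
\sigma_1=-u-\log q,\qquad \sigma_j=\log\frac{\ee^u+1-r_j}{qr_j},\qquad \sigma_j'=\frac1{1+a(1-r_j)},
\]
and hence
\[
6\Phi'(u)\ \ge\ 5\sum_{j\ge2}\sigma_j'-7+\frac1{(1+u+\log q)^2}.
\]
If $q\ge3$, then $\sum_{j\ge2}\sigma'_j\ge3/2$ and we are done. If $q=2$, then $\sigma_2'+\sigma_3'\ge4/(2+a)$ and $1+\log2+u\le\sqrt3\,\ee^u$. Thus $6\Phi'\ge20/(2+a)-7+a^2/3$. The last expression is decreasing in $a\in[0,1]$ and vanishes at $a=1$.
\end{proof}

\begin{lemma}\label{lem:tau}
Let $G$ be NB-irreducible and let $x\ge\rho$. For $P\in\cS$ put $\tau_x(P)=|P|\log x-\frac12\log[\indeg(P)\outdeg(P)]$. Then
\[
\sum_{P\in\cS}\varphi(\tau_x(P))\ \le\ \sum_{P\in\cS}\tau_x(P)\ =\ |\dirE|\log x-\sum_v\deg(v)\log(\deg(v)-1).
\]
\end{lemma}

\begin{proof}
The equality follows from \eqref{eq:sumzero}. Since $t-\varphi(t)$ is increasing, we may assume that $x=\rho$. Take a tight $\rho$-labeling $s$ and put $\sigma(e)=s(e)+\log(\rho/q_e)$. The numbers $1/(1+q_e\ee^{\sigma(e)})$ sum to one at every vertex. At a vertex of degree two this says that the two values of $\sigma$ cancel. Also $\sigma(e)+\sigma(\bar e)=2\log\rho-\log(q_eq_{\bar e})$, so \eqref{eq:telescope} gives
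\begin{equation}\label{eq:ends}
\sigma(e_P)+\sigma(e_{\bar P})=2\tau_\rho(P).
\end{equation}
Applying Lemma~\ref{lem:local} at each branch vertex, and then the convexity of $\varphi$, we get
\begin{equation}\label{eq:chain}
|\dirE|\gamma=\sum_P\tau_\rho(P)=\sum_P\sigma(e_P)\ge\sum_P\varphi(\sigma(e_P))\ge\sum_P\varphi(\tau_\rho(P)).
\end{equation}
This is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\delta(P)=|P|\gamma-\tau_\rho(P)$ and $\gamma\ge0$, so $\varphi(\delta(P))\le\varphi(\tau_\rho(P))+|P|\gamma/6$. Summing and using \eqref{eq:chain} gives $\sum_P\varphi(\delta(P))\le\frac76|\dirE|\gamma$, which is the first inequality. The second is Lemma~\ref{lem:upper}. The third holds because a cycle is a concatenation of suspended paths.
\end{proof}

\begin{remark}
The constant $7$ cannot be lowered below $6$. Join two vertices by paths of lengths $m,m,m+1$, and let $m\to\infty$. The defects have exact order $1/m$. Theorem~\ref{thm:main} gives $2^{1/(m+1)}\le\rho\le2^{1/m}$, so $\tau_\rho=O(1/m)$. By symmetry $\sigma(e_P)=\tau_\rho(P)$. For $d=3$ we have $T(t)=t-t^2/6+O(|t|^3)$, and hence $|\dirE|\gamma=\frac16\sum\tau_\rho(P)^2+O(m^{-3})$. It follows that $\delta=-\tau_\rho+O(m^{-2})$ and that $|\dirE|\gamma=(\frac16+o(1))\sum\delta(P)^2$.
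\end{remark}

\subsection{An approximate form of the suspended path condition}\label{sub:approx}
Define the \emph{mean defect} $\bar\delta(G)=|\dirE|^{-1}\sum_P|\delta(P)|$. Since $|\cS|\le|\dirE|$, Theorem~\ref{thm:main} and Jensen's inequality give $\bar\delta^2/(1+\bar\delta)\le7\gamma$, and so
\[
\bar\delta\le\sqrt{7\gamma}+7\gamma .
\]
Two examples limit what more can be said. First, subdivide one edge of a large cubic graph. Then $\gamma\to0$ while one defect tends to $-\log2$, so a small gap does not make every defect small. Second, join a large cubic graph to $K_5$ by an edge. Then $\bar\delta\to0$ and $\Lambda\to2$, but $\rho\ge3$. Both effects are caused by a few exceptional edges, and for bounded degrees there is no other obstruction.

\begin{corollary}
For a sequence of NB-irreducible graphs $G$ with degrees at most a fixed $\Delta$, the following are equivalent:
\begin{enumerate}
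\item $\bar\delta(G)\to0$.
\item One can delete $o(|E|)$ edges from $G$ to obtain a graph $G'$ with $\rho(G')\le(1+o(1))\Lambda(G)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume 1, and delete all suspended paths with $\delta(P)>\bar\delta^{1/2}|P|$. They contain at most a $\bar\delta^{1/2}$ fraction of the edges, and Lemma~\ref{lem:upper} applies with $m=\bar\delta^{1/2}$.

Assume 2. Say $k=o(|E|)$ edges are deleted and $\rho(G')\le x=\ee^\eta\Lambda(G)$, with $0\le\eta=o(1)$. Obtain $H$ from $G'$ by repeatedly removing vertices of degree at most one, and then discarding the components that are cycles. Neither operation decreases the number of edges minus the number of vertices. Therefore
\[
\sum_{v\in H}(\deg_H(v)-2)\ge\sum_{v\in G}(\deg_G(v)-2)-2k .
\]
So all but at most $2k$ branch vertices of $G$ lie in $H$ with their full degree. A suspended path of $G$ between two such vertices is a suspended path of $H$ with the same end degrees. This accounts for all but at most $4k\Delta$ members of $\cS(G)$. Lemma~\ref{lem:tau}, summed over the components of $H$, gives
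\[
\sum_{P\in\cS(H)}\varphi(\tau_x(P))\le\eta|\dirE|+2k\Delta\log\Delta=o(|\dirE|).
\]
By Jensen's inequality, $\sum_{P\in\cS(H)}|\tau_x(P)|=o(|\dirE|)$. The paths accounted for have $\delta(P)=\eta|P|-\tau_x(P)$, and the others have $\delta(P)\le\log\Delta$. Hence the positive defects sum to $o(|\dirE|)$, and \eqref{eq:sumzero} gives 1.
\end{proof}

\section{The Least Growth Rate of a Degree Distribution}\label{sec:dist}

Let $D$ be a rational probability distribution with finite support, with least degree $d_0\ge2$ and largest degree $\Delta\ge3$. It determines $\Lambda$. Let $\rmin(D)$ be the infimum of $\rho(G)$ over simple connected graphs in which the proportion of vertices of degree $d$ is exactly $D(d)$, for every $d$.

\subsection{A Linear Program for $\rmin$}
Fix $x>1$, $0<\eta\le1$ and $M>0$. Let $\mathcal A_d$ be the finite set of $x$-admissible vectors of length $d$ with entries in $\eta\Z\cap[-M,M]$. Let $N_t(s)$ be the number of entries of $s$ equal to $t$. The program $\mathcal L(x,\eta,M)$ asks for weights $w(s)\ge0$ on $\bigcup_{d=2}^\Delta\mathcal A_d$ such that
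\[
\sum_{s\in\mathcal A_d}w(s)=D(d)\ \text{ for all }d,\qquad \sum_sw(s)\bigl(N_t(s)-N_{-t}(s)\bigr)=0\ \text{ for all }t .
\]

\begin{theorem}\label{thm:LP}
There is a constant $C$, computable from $D$, such that:
\begin{enumerate}
\item If $\mathcal L(x,\eta,M)$ is feasible, then $\rmin(D)\le x$.
\item If $x>\ee^{3\eta}\rmin(D)$ and $M\ge\ee^{C/\eta}$, then $\mathcal L(x,\eta,M)$ is feasible.
\end{enumerate}
\end{theorem}

Thus $\rmin(D)$ is the infimum of those $x$ for which there is a finitely supported random $x$-admissible vector whose length has law $D$ and for which $\mathbb E N_t$ is even in $t$. Taking $x$ and $\ee^\eta$ rational gives an algorithm that computes $\rmin(D)$ with any prescribed error.

The proof uses three lemmas. The first makes room for cutting edges, the second connects a labeled graph, and the third bounds its labels. We use the standard fact that every graph has finite lifts of arbitrarily large girth, with the same number of sheets over each component. (This is the residual finiteness of free groups; see also \cite{H}.) Lifts inherit labelings and degree distributions. We also use the following observation about positive numbers $a_i,b_i$:
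\begin{equation}\label{eq:test}
\text{if }\sum_{j\ne i}a_j\le xb_i\text{ for all }i,\text{ then }\bigl(\log(b_i/a_i)\bigr)_i\text{ is $x$-admissible.}
\end{equation}
Indeed, $a_i/(a_i+xb_i)\le a_i/\sum_ja_j$.

\begin{lemma}\label{lem:loosen}
Let $K,\eta>0$ and $r=\lceil K/\eta\rceil$. Let $s$ be an $x$-labeling of a graph of girth greater than $2r+2$, and let $F$ be a set of edges at pairwise distance greater than $2r$. Then there is an $x\ee^\eta$-labeling $\tilde s$ with $|\tilde s-s|\le K$ everywhere and $\tilde s=s-K$ on both orientations of each edge of $F$.
\end{lemma}

\begin{proof}
If $(s_1,\dots,s_d)$ is $x$-admissible and $c\ge0$, then so is $(s_1-c,s_2+c,\dots,s_d+c)$. To see this, put $p_i=1/(1+x\ee^{s_i})$ and apply \eqref{eq:test} to
\[
(a_1,b_1)=\Bigl(\ee^cp_1,\frac{1-p_1}x\Bigr),\qquad (a_i,b_i)=\Bigl(p_i,\ee^c\,\frac{1-p_i}x\Bigr)\quad(i\ge2).
\]
The balls of radius $r$ around the edges of $F$ are disjoint trees. Put $K_j=\max(K-j\eta,0)$, so that $K_r=0$. Consider a vertex at distance $j<r$ from an edge of $F$. Subtract $K_j$ from the label pointing toward that edge (for $j=0$, from the label of the edge itself), and add $K_{j+1}$ to its other labels. Since $K_{j+1}+\eta\ge K_j$, the resulting vector is $x\ee^\eta$-admissible. On each edge outside $F$ the changes to the two labels cancel.
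\end{proof}

\begin{lemma}\label{lem:connect}
If some graph with degree distribution $D$, not necessarily simple or connected, has an $x$-labeling, then $\rmin(D)\le x$.
\end{lemma}

\begin{proof}
Let $K>0$ bound the absolute values of the labels, and let $\eta>0$. Pass to a lift of large girth, which in particular is simple. In its $i$-th component choose an edge $u_iv_i$ that lies on a cycle. Lemma~\ref{lem:loosen} gives an $x\ee^\eta$-labeling that is non-positive on both halves of these edges. Replace them by the edges $v_iu_{i+1}$, with indices taken cyclically, keeping the label of each half-edge. We obtain an $x\ee^\eta$-labeling of a simple connected graph with distribution $D$. Now apply Lemma~\ref{lem:label} and let $\eta\to0$.
\end{proof}

\begin{lemma}\label{lem:truncate}
Let $G$ be NB-irreducible with degree distribution $D$, and let $0<\eta\le1$. Then some graph with distribution $D$ has a $\rho(G)\ee^{2\eta}$-labeling bounded in absolute value by $\ee^{C/\eta}$, where $C$ is computable from $D$.
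\end{lemma}

\begin{proof}
Let $x=\rho(G)$, so that $d_0-1\le x\le\Delta-1$, and let $s$ be a tight $x$-labeling. We freely pass to lifts and to disjoint copies, and $n$ denotes the current number of vertices.

In \eqref{eq:chain} we have $|\dirE|\gamma\le n\Delta\log\Delta$ and $|\sigma-s|\le\log\Delta$. Also $\varphi(t)\ge|t|/12$ for $|t|\ge1$. So for $t\ge2\log\Delta$, at most $C_1n/t$ of the edges leaving branch vertices have $|s|>t$, where $C_1=24\Delta\log\Delta$. Let $\beta$ be the least positive value of $D$, and set
\[
M_0=\frac{C_1}\beta,\quad K=M_0+\log\Delta,\quad r=\Bigl\lceil\frac K\eta\Bigr\rceil,\quad \alpha=\beta\Delta^{-2r-2},\quad L=\frac{C_1}{\alpha\beta}.
\]
At least $3\beta n$ directed edges leave branch vertices. Hence at least $\beta n$ undirected edges have both labels in $[-M_0,M_0]$. Call these edges \emph{good}.

\emph{Step 1: lowering some degrees.} Suppose that a vertex of degree greater than $d_0$ has a label $s_1<-L$. By admissibility, its other labels are at least $-s_1-2\log x>M_0$. Delete all but $d_0-1$ of these other half-edges, and do so at every such vertex. The partners of the deleted half-edges have negative labels, so they survive and may be paired with each other arbitrarily. We work with two copies of the graph to make their number even.

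The result is an $x$-labeled graph in which every vertex has degree $d_0$ or has all its labels at least $-L$. The good edges are intact, and at most $C_1n/L=\alpha\beta n$ vertices have changed degree.

\emph{Step 2: compressing the labels.} Let $\varepsilon=\eta\ee^{-L}/(2\Delta)$, and apply to all labels the map
\[
\chi(t)=\log\frac{\ee^t+\varepsilon}{1+\varepsilon\ee^t}.
\]
It is odd and increasing, so it preserves the condition on edges. It also satisfies $|\chi(t)|\le\min(|t|,\log(1/\varepsilon))$. At a vertex of degree $q+1$, put $p_i=1/(1+x\ee^{s_i})$ and $m_i=p_i\ee^{s_i}$. Then $\sum_{j\ne i}p_j\le xm_i$ and $m_j\le1/x=m_i+p_i/x$. Hence
\[
\sum_{j\ne i}(p_j+\varepsilon m_j)\le(x+\varepsilon q)m_i+\frac{\varepsilon q}{x}p_i\le(x+\eta)(m_i+\varepsilon p_i).
\]
The last step uses $q\le x$ if the degree is $d_0$, and $p_i\le\ee^Lm_i$ otherwise. By \eqref{eq:test}, the new labels form an $x\ee^\eta$-labeling. Good edges remain good.

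\emph{Step 3: restoring the distribution.} Pass to a lift of girth greater than $2r+2$. At most $2\Delta^{2r+1}$ edges lie within distance $2r$ of a given edge. So we can greedily choose a set $F$ of at least $\Delta\alpha n/2$ good edges at pairwise distance greater than $2r$. Lemma~\ref{lem:loosen} gives an $x\ee^{2\eta}$-labeling that is at most $-\log\Delta$ on both halves of these edges.

For each $d$, the number of vertices of degree $d$ is at most $(1+\alpha)D(d)n$. After taking copies, we may assume that both numbers are even integers. Add $\alpha n$ new vertices to make up the differences, and label all their half-edges $\log\Delta$, which is admissible. The number of new half-edges is even and at most $2|F|$. Cut the appropriate number of edges of $F$ and pair their halves with the new half-edges.

The resulting graph has distribution $D$ and an $x\ee^{2\eta}$-labeling. Its labels are bounded by $L+\log(2\Delta/\eta)+K$, which is at most $\ee^{C/\eta}$ for a suitable $C$ depending only on $\Delta$ and $\beta$.
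\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LP}]
If the program is feasible, it has a rational solution. Choose $n$ so that every $nw(s)$ is an even integer, and take $nw(s)$ vertices whose half-edges are labeled by $s$. The constraints allow us to pair the half-edges labeled $t$ with those labeled $-t$. Lemma~\ref{lem:connect} now gives part~1.

For part~2, choose $G$ with $\ee^{3\eta}\rho(G)\le x$ and apply Lemma~\ref{lem:truncate}. Replace each label $s(e)$ by $(s(e)-s(\bar e))/2$, which is no smaller, and then round it toward zero to a multiple of $\eta$. This gives an $x$-labeling with values in $\eta\Z\cap[-M,M]$ and with $s(\bar e)=-s(e)$. The proportions of vertices carrying each vector solve the program.
\end{proof}

\subsection{Distributions satisfying $\rmin=\Lambda$}
Define the \emph{class} of a degree $d\ge3$ to be $\log_\Lambda(d-1)$, taken in $\R/2\Z$. Let $\nu(\theta)$ be the sum of $dD(d)$ over the degrees $d\ge3$ of class $\theta$. (Including $d=2$ would only add mass at $0$, which does not affect symmetry.)

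\begin{theorem}\label{thm:criterion}
We have $\rmin(D)=\Lambda$ if and only if $\nu(\theta)=\nu(-\theta)$ for all $\theta$.
\end{theorem}

\begin{proof}
Suppose that $\nu(\theta)-\nu(-\theta)=b>0$. In a graph with distribution $D$ and $n$ vertices, at least $bn$ suspended paths start in class $\theta$ and end outside class $-\theta$. Each has $|\delta(P)|\ge a$, where $2a/\lambda$ is the least non-zero distance from $\log_\Lambda[(d-1)(d'-1)]$ to $2\Z$, over $d,d'\ge3$ in the support of $D$. Theorem~\ref{thm:main} gives
\[
\log\frac{\rmin(D)}{\Lambda}\ge\frac{b\,a^2}{7(1+a)\sum_ddD(d)}>0 .
\]

Suppose now that $\nu$ is symmetric. Choose $n$ so that all $nD(d)$ are even integers, and take $nD(d)$ vertices of each degree $d\ge3$. Pair their half-edges so that paired classes are opposite. Join each pair, with degrees $d$ and $d'$, by a path whose length is the positive integer $\frac12\log_\Lambda[(d-1)(d'-1)]$. The number of directed edges is then
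\[
n\sum_{d\ge3}dD(d)\log_\Lambda(d-1)=n\sum_{d\ge2}dD(d).
\]
So exactly $nD(2)$ vertices of degree two were used, and the graph has distribution $D$. Give the $j$-th edge of each directed path $P$ the label $\log\indeg(P)-(2j-1)\lambda$. Opposite labels sum to zero, and the two labels at a vertex of degree two sum to $-2\lambda$. At a branch vertex of degree $d$, each term of the admissibility sum is $1/d$. This is a $\Lambda$-labeling, and Lemma~\ref{lem:connect} completes the proof.
\end{proof}

\begin{corollary}\label{cor:moore}
A connected graph with $n$ vertices, degree distribution $D$ and girth $g\ge3$ satisfies $n\ge\rmin(D)^{\lfloor(g-1)/2\rfloor}$. Unless $\nu$ is symmetric, this exceeds $\Lambda^{g/2}$ by a factor exponential in $g$.
\end{corollary}

\begin{proof}
Let $r=\lfloor(g-1)/2\rfloor$. The non-backtracking walks with $r$ edges from a given vertex end at distinct vertices. So every row sum of $B^r$ is at most $n$, and $\rho^r\le n$.
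\end{proof}

\subsection{Theta Graphs and $K_4$ Minus an Edge}
For integers $k\ge d\ge3$, let $\ell_1,\dots,\ell_d$ be the integers that sum to $k$ and differ by at most one. Let $\Theta_{d,k}$ consist of two vertices joined by $d$ paths of these lengths. In particular, $\Theta_{3,5}$ is $K_4$ minus an edge. Call an NB-irreducible graph \emph{$(d,k)$-balanced} if every branch vertex has degree $d$ and the suspended paths leaving it have lengths $\ell_1,\dots,\ell_d$. For $x>1$, let $J_x$ be the piecewise linear function on $[0,\infty)$ that equals $1/(1+x^\ell)$ at each integer $\ell$.

\begin{theorem}\label{thm:theta}
Let $G$ be an NB-irreducible graph whose branch vertices have degree at least $d\ge3$, and let $k=(d-2)|E|/(|E|-|V|)$. Then
\[
J_{\rho(G)}(k/d)\le1/d .
\]
If $k$ is an integer and $k\ge d$, then $\rho(G)\ge\rho(\Theta_{d,k})$, with equality if and only if $G$ is $(d,k)$-balanced. Here $\rho(\Theta_{d,k})$ is the root $x_0>1$ of $\sum_i1/(1+x^{\ell_i})=1$.
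\end{theorem}

\begin{proof}
Take a tight $\rho$-labeling and put $A_P=\rho\ee^{s(e_P)}$. By \eqref{eq:ends}, $A_PA_{\bar P}=\rho^{2|P|}>1$. For positive $A,A'$ we have the identity
\[
\frac1{1+A}+\frac1{1+A'}-\frac2{1+\sqrt{AA'}}=\frac{(\sqrt{AA'}-1)(\sqrt A-\sqrt{A'})^2}{(1+A)(1+A')(1+\sqrt{AA'})}.
\]
So the number $b$ of branch vertices satisfies
\begin{equation}\label{eq:b}
b=\sum_{P\in\cS}\frac1{1+A_P}\ \ge\ \sum_{P\in\cS}J_\rho(|P|).
\end{equation}
(For $b=1$ this is an equality, which appears in Balacheff and Merlin \cite[Lemma~5]{BM}.)

Put $N=2(|E|-|V|)/(d-2)$. Then $(d-2)N=|\cS|-2b\ge(d-2)b$, so $N\ge b$. Place a unit mass at $|P|$ for each $P\in\cS$, and a mass $2(N-b)$ at zero. The total mass is $dN$, and the mean is $2|E|/(dN)=k/d$. The function $J_\rho$ is convex and $J_\rho(0)=1/2$. Jensen's inequality and \eqref{eq:b} give
\[
dN\,J_\rho(k/d)\le b+(N-b)=N,
\]
which is the first assertion.

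Let $k\ge d$ be an integer. Then $dJ_x(k/d)=\sum_i1/(1+x^{\ell_i})$ is strictly decreasing in $x$, so $\rho\ge x_0$. In a balanced graph, label the $j$-th edge of each $P$ by $(|P|+1-2j)\log x_0$. This is an $x_0$-labeling. So balanced graphs, including $\Theta_{d,k}$, have $\rho=x_0$.

Conversely, suppose that $\rho=x_0$. The slope of $J_\rho$ increases strictly at each positive integer. Equality in Jensen's inequality therefore puts all the mass on $\lfloor k/d\rfloor$ and $\lceil k/d\rceil$. In particular there is no mass at zero, so $N=b$ and all branch vertices have degree $d$. Equality in \eqref{eq:b} gives $A_P=\rho^{|P|}$. Thus $\sum1/(1+x_0^{|P|})=1$ over the paths leaving each branch vertex. This determines how many of them have each of the two lengths, so $G$ is balanced.
\end{proof}

\begin{corollary}
Let $x_0=1.52137\ldots$ be the real root of $x^3=x+2$, which is the growth rate for $K_4$ minus an edge. Every graph of average degree at least $5/2$ has $\rho\ge x_0$. If it has $n$ vertices and girth $g$, then $g\le2\log_{x_0}n+2$.
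\end{corollary}

\begin{proof}
Repeatedly removing vertices of degree at most one does not lower the average degree. Some component of what remains is then NB-irreducible with average degree at least $5/2$. For this component and $d=3$ we have $k\le5$. Since $J_\rho$ is decreasing, Theorem~\ref{thm:theta} gives $1/(1+\rho)+2/(1+\rho^2)\le1$, that is, $\rho^3\ge\rho+2$. The girth bound follows from $\rho^{\lfloor(g-1)/2\rfloor}\le n$, as in Corollary~\ref{cor:moore}.
\end{proof}

Questions 3 and 4 of \cite{EH} are the case where degrees two and three each occur on half of the vertices.

\section{Defects and the Variance of the Number of Random Bits}\label{sec:var}

Let $e_0,e_1,\dots$ be the stationary NBRW, and let $R_\ell=\sum_{i<\ell}\log_2\outdeg(e_i)$. Eisner and Hoory \cite{EH} showed that $\var[R_\ell]$ grows linearly when $\rho>\Lambda$. We bound the rate in terms of the defects.

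\begin{theorem}\label{thm:var}
If $G$ is NB-irreducible and its branch vertices have degree at least $d\ge3$, then
\[
\lim_{\ell\to\infty}\frac{\var[R_\ell]}\ell\ \ge\ \frac{1-2/d}{|\dirE|}\sum_{P\in\cS}\Bigl(\frac{\delta(P)}{\log2}\Bigr)^2 .
\]
Equality holds for $(d,k)$-balanced graphs. Among connected graphs with the degree distribution of $\Theta_{d,k}$, the minimizers of the limit are exactly the minimizers of $\rho$.
\end{theorem}

\begin{proof}
We use the standard martingale decomposition for Markov chains. The function $f=\log\outdeg-\lambda$ has mean zero, so by irreducibility $f=\psi-\Pi\psi$ for some $\psi$. Then
\[
\sum_{i<\ell}f(e_i)=\psi(e_0)-\psi(e_\ell)+\sum_{i=1}^\ell\bigl(\psi(e_i)-\Pi\psi(e_{i-1})\bigr).
\]
The terms of the last sum are stationary martingale differences. Hence $(\log2)^2$ times the limit equals $W=\mathbb E\var[\psi(e_1)\mid e_0]$.

Consider a vertex of degree $q+1$ with outgoing edges $h_0,\dots,h_q$. Write $\psi(h_i)=\mu+a_i$ with $\sum a_i=0$, and put $\xi(h_i)=(1+1/q)a_i$. Given $e_0=\bar h_i$, the variable $\psi(e_1)$ has mean $\mu-a_i/q$ and variance $\frac1q\sum_{j\ne i}a_j^2-a_i^2/q^2$. These variances sum over $i$ to $(1-q^{-2})\sum a_i^2$. Therefore
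\[
W=\frac1{|\dirE|}\sum_{e\in\dirE}\Bigl(1-\frac2{q_e+1}\Bigr)\xi(e)^2 .
\]
The equation $f=\psi-\Pi\psi$ at $\bar e$ reads $\xi(e)=\log q_e-\lambda+\psi(e)-\psi(\bar e)$. As $\xi$ sums to zero at every vertex, \eqref{eq:telescope} gives $\xi(e_P)+\xi(e_{\bar P})=2\delta(P)$. So $\xi(e_P)^2+\xi(e_{\bar P})^2\ge2\delta(P)^2$, and the inequality follows. When all branch degrees equal $d$, equality holds exactly when $\xi(e_P)=\delta(P)$ for all $P$.

In a balanced graph, consider the functions of an edge that depend only on the length of its suspended path and its position in that path. They form a $\Pi$-invariant space containing $f$. Since $I-\Pi$ is injective on functions of mean zero, we may take $\psi$ in this space. Then $\xi(e_P)=\xi(e_{\bar P})$, and equality holds.

Finally, let $G$ have the degree distribution of $\Theta_{d,k}$. Its suspended paths have mean length $k/d$, and $\delta(P)=\lambda(k/d-|P|)$. So the lower bound is least exactly when all lengths are $\lfloor k/d\rfloor$ or $\lceil k/d\rceil$. If the bound is also attained, the defects sum to zero at each branch vertex, because $\xi$ does. The lengths there then sum to $k$, so $G$ is balanced. By Theorem~\ref{thm:theta}, these are the minimizers of $\rho$.
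\end{proof}

For $K_4$ minus an edge, $\delta(P)/\log2$ equals $2/5$ on two directed paths and $-1/5$ on four. The theorem gives $\frac1{30}\cdot\frac{12}{25}=\frac2{125}$, which agrees with the value computed in \cite{EH}.

\section{Remaining Questions}
\begin{enumerate}
\item The best constant in Theorem~\ref{thm:main} lies between $6$ and $7$. What is it?
\item Is $\rmin(D)$ always attained by a finite graph, if disconnected graphs are allowed? Is it always an algebraic number?
\item The program in Theorem~\ref{thm:LP} has size exponential in $1/\eta$. Does $M=O(1/\eta)$ suffice?
\item For which degree distributions, beyond those of Theorem~\ref{thm:var}, do $\rho$ and the variance have the same minimizers?
\end{enumerate}

\begin{thebibliography}{9}
\bibitem{AHL} N.~Alon, S.~Hoory and N.~Linial. The Moore bound for irregular graphs. \emph{Graphs and Combinatorics} 18 (2002), 53--57.
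\bibitem{BM} F.~Balacheff and L.~Merlin. A curvature-free $\log(2k-1)$ theorem. arXiv:1909.06124.
\bibitem{BEH} S.~Ben-Shimon, I.~Eisner and S.~Hoory. A new lower bound on the spectral radius of graphs with prescribed average degree. arXiv:2607.17895.
\bibitem{EH} I.~Eisner and S.~Hoory. Entropy and the growth rate of universal covering trees. arXiv:2410.10337. Questions are numbered as in the version dated October 2026.
\bibitem{H} S.~Hoory. On the girth of graph lifts. arXiv:2401.01238.
\bibitem{KN} I.~Kapovich and T.~Nagnibeda. The Patterson--Sullivan embedding and minimal volume entropy for outer space. \emph{Geometric and Functional Analysis} 17 (2007). arXiv:math/0504445.
\bibitem{KS} S.~Karam and S.~Sabourau. Macroscopic scalar curvature bounds on graphs. arXiv:2611.03277.
\bibitem{Lim} S.~Lim. Minimal volume entropy for graphs. \emph{Transactions of the American Mathematical Society} 360 (2008). arXiv:math/0506216.
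\bibitem{LM} L.~Lu and S.~Man. Connected hypergraphs with small spectral radius. \emph{Linear Algebra and its Applications} 509 (2016), 206--227.
\end{thebibliography}

\end{document}
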